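\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\hrm}{h}
\DeclareMathOperator{\norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\upsilon}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Integral Points on Hyperelliptic Curves: A Short Proof]
{A Short Proof of the Explicit Bound for Integral Points on Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud, Mignotte, Siksek, Stoll and Tengely bounded the integral points on a
hyperelliptic curve explicitly in terms of regulators. We prove their theorem,
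with a smaller bound, by applying the theorems of Minkowski and Matveev to one
lattice. The proof uses no unit equations, no estimates for fundamental units
and no results towards Lehmer's problem. For the curve $Y^2-Y=X^5-X$, the
method gives a bound so small that their refinement of the Mordell--Weil sieve
can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\in\Z[x]$ be monic and irreducible of degree at least $3$, let $a$ be a
non-zero integer, and consider the curve
\begin{equation}\label{eqn:curve}
ay^2=f(x).
\end{equation}
Siegel \cite{Siegel} proved that it has finitely many integral points, and
Baker \cite{Baker} gave the first bound for their size. Among the many later
bounds are those of Voutier \cite{Voutier} and Bugeaud \cite{Bugeaud}.

Let $\alpha$ be a root of $f$. By the standard descent, every integral point
satisfies
\begin{equation}\label{eqn:main}
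x-\alpha=\kappa\xi^2,\qquad \xi\in K=\Q(\alpha),
\end{equation}
with $\kappa$ in a finite subset of $\OO_K$. Such a subset can be read off from
a rational point and a Mordell--Weil basis of the Jacobian. The main general
theorem of Bugeaud, Mignotte, Siksek, Stoll and Tengely
\cite[Theorem 3]{BMSST} is an explicit bound for the solutions of
\eqref{eqn:main} that can be evaluated without computing any unit group.
Our purpose is to give a short proof of that theorem.

We obtain it in a stronger form. Write $\hrm$ for the absolute logarithmic
height. For a non-zero element $\theta$ of a number field $F$, put
\[
\nu(\theta)=\frac{\log\lvert\norm_{F/\Q}(\theta)\rvert}{[F:\Q]},
\]
which does not depend on $F$. Matveev's constant is
\[
C(D,n)=3\cdot 30^{n+4}(n+1)^{5.5}D^2(1+\log D).
\]

\begin{thm}\label{thm:main}
Let $\alpha$ be an algebraic integer of degree at least $3$ and $\kappa$ a
non-zero integer of $K=\Q(\alpha)$. Denote by $(\alpha_i,\kappa_i)$,
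$i=1,2,3$, the images of $(\alpha,\kappa)$ under three distinct embeddings
of $K$. Put
\[
K_1=\Q(\alpha_1,\alpha_2,\sqrt{\kappa_1\kappa_2}),\quad
K_2=\Q(\alpha_1,\alpha_3,\sqrt{\kappa_1\kappa_3}),\quad
L=K_1K_2,\quad D=[L:\Q].
\]
Let $K_i$ have unit rank $r_i$ and regulator $R_i$, and put
\begin{gather*}
n=r_1+r_2+1,\qquad H=1+2\nu(\alpha_1-\alpha_2)+2\nu(\alpha_1-\alpha_3),\\
A=C(D,n)\,(D+6)^n\, n\,(9/2)^{n+1}R_1R_2H.
\end{gather*}
Then every $x\in\Z\setminus\{0\}$ satisfying \eqref{eqn:main} has
\[
\log\lvert x\rvert\le\max\{6\hrm(\alpha),\;5A\log A\}.
\]
\end{thm}

Up to logarithms this bound is quadratic in the regulators, whereas that of
\cite{BMSST} is cubic. We recover the latter, with its exact constants, as
Theorem~\ref{thm:BMSST}.

As an illustration we take the first example of \cite{BMSST}, the curve
$Y^2-Y=X^5-X$, in the coordinates $x=2X$, $y=4Y-2$.

\begin{thm}\label{thm:ex}
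Every integral solution of $2y^2=x^5-16x+8$ has
$\lvert x\rvert<\exp(10^{130})$.
\end{thm}

The bound found in \cite{BMSST} is $\exp(5.1\times10^{565})$. Two successive
sieves are then used there to list the solutions, and Theorem~\ref{thm:ex}
makes the second unnecessary. We do not replace or repeat the first sieve, nor
the computations for their other example $\binom{Y}{2}=\binom{X}{5}$. None of
our three theorems depends on those computations.

We know of two earlier routes from \eqref{eqn:main} to a linear form in
logarithms that are relevant here.
\begin{enumerate}
\item[(I)] The proof in \cite{BMSST} passes through two unit equations. It
needs the estimates of Bugeaud and Gy\H{o}ry \cite{BG} for a system of
fundamental units, for the inverse of its regulator matrix, and for the
smallest associate of an integer. It also needs Voutier's bound
\cite{Voutier2} in Lehmer's problem. The extensions to $S$-integers and number
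fields in \cite{GR}, \cite{BEG}, \cite{BBGMOS} likewise rest on bounds for unit
equations.
\item[(II)] Bilu and Hanrot \cite{BH} reach a linear form directly, without
unit equations. Their method is an algorithm, which works with explicitly
computed units of the auxiliary fields.
\end{enumerate}

Our proof has three ingredients.
\begin{enumerate}
\item[(i)] With $s_i=\sqrt{x-\alpha_i}$, the quotient $(s_1+s_2)/(s_1+s_3)$ is
visibly close to $1$. The numbers $s_i\pm s_j$ go back to Siegel, and this
direct use of them is the idea of (II). Working with the units of $K_1$ and
$K_2$, and not with those of $L$, is due to Voutier \cite{Voutier}.
\item[(ii)] We put the unknown quotient in the same lattice as the units, and
apply Minkowski's theorem to that lattice. Pasten \cite{Pasten}, who credits
ideas of Okazaki and uses work of Akhtari and Vaaler, recently saved a
regulator for cubic Thue--Mahler equations in this way.
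\item[(iii)] We use only units congruent to $1$ modulo $3$. It is an old and
easy observation that these, apart from $1$, have height at least $\log(3/2)$.
Our lattice therefore has no short vectors. This removes both the roots of
unity and Lehmer's problem, and Cramer's rule then bounds the exponents in one
line. We have not seen the observation used for this purpose.
\end{enumerate}
Beyond basic algebraic number theory, Theorems~\ref{thm:main}
and~\ref{thm:BMSST} require only Minkowski's second theorem and Matveev's
theorem, the latter in the same form as in \cite{BMSST}.

Section~\ref{sec:units} contains two lemmas on heights and units, and
Section~\ref{sec:Matveev} adapts Matveev's theorem to lattices.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:bounds}.
Section~\ref{sec:compare} checks that it implies the theorem of \cite{BMSST}.
Section~\ref{sec:example}, which is not needed for the general results, proves
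Theorem~\ref{thm:ex}.

\section{Heights and Units}\label{sec:units}

We use freely the rules
\[
\hrm(\theta^k)=\lvert k\rvert\hrm(\theta),\quad
\hrm(\theta\theta')\le\hrm(\theta)+\hrm(\theta'),\quad
\hrm(\theta\pm\theta')\le\hrm(\theta)+\hrm(\theta')+\log2.
\]
If $\theta$ is a non-zero integer of a number field, then $\hrm(\theta)$ and
$\nu(\theta)$ are the averages of $\log^+\lvert\sigma\theta\rvert$ and
$\log\lvert\sigma\theta\rvert$ over the embeddings $\sigma$ of the field in
$\C$. Thus $0\le\nu(\theta)\le\hrm(\theta)$, and $\nu(\theta)\le\nu(\theta')$
when $\theta$ divides $\theta'\neq0$.

Throughout, $\lVert\cdot\rVert$ is the sum of the absolute values of the
coordinates. Its unit ball in $\R^n$ has volume $2^n/n!$. By Minkowski's second
theorem \cite[Chapter VIII]{Cassels}, a lattice of covolume $\Delta$ in $\R^n$
therefore contains independent vectors $\bv_1,\dots,\bv_n$ with
\begin{equation}\label{eqn:Mink}
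\lVert\bv_1\rVert\cdots\lVert\bv_n\rVert\le n!\,\Delta.
\end{equation}

Let $F$ be a number field of degree $d\ge3$, unit rank $r$ and regulator $R_F$.
Let $\vv_0,\dots,\vv_r$ be its Archimedean places. Write $d_\vv\in\{1,2\}$ for
the local degree and $\lvert\cdot\rvert_\vv$ for the absolute value extending
the usual one on $\Q$. For $\theta\in F^*$ put
\[
\ell_j(\theta)=\frac{d_{\vv_j}}{d}\log\lvert\theta\rvert_{\vv_j},\qquad
\ell(\theta)=(\ell_1(\theta),\dots,\ell_r(\theta))\in\R^r.
\]

\begin{lem}\label{lem:height}
Every non-zero $\theta\in\OO_F$ satisfies
$\hrm(\theta)-\nu(\theta)\le\lVert\ell(\theta)\rVert\le2\hrm(\theta)$.
\end{lem}
\begin{proof}
Among $\ell_0(\theta),\dots,\ell_r(\theta)$, the positive terms have sum
$\hrm(\theta)$ and the negative terms have sum $\nu(\theta)-\hrm(\theta)$.
Omitting $\ell_0(\theta)$ leaves one of these sums intact. Both inequalities
follow, as $\nu(\theta)\ge0$.
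\end{proof}

\begin{lem}\label{lem:units}
Let $U_F$ be the group of units of $F$ congruent to $1$ modulo $3$. Then
\[
\lVert\ell(\eps)\rVert\ge\hrm(\eps)>2/5\qquad\text{for all }
\eps\in U_F\setminus\{1\},
\]
and $\ell(U_F)$ is a lattice in $\R^r$ of covolume at most
$(9/2)^{r+1}R_F/(2^r\,r!)$.
\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:height} and
\[
\log3\le\nu(\eps-1)\le\hrm(\eps-1)\le\hrm(\eps)+\log2.
\]
The lattice $\ell(\OO_F^*)$ has covolume $R_F/d^r$. The index of $\ell(U_F)$ in
it is at most $3^d/2$, because $[\OO_F^*:U_F]\le3^d$ and $-1\notin U_F$. Now
$3^d/d^r$ increases with $d$ in the range $r<d\le2r+2$. So the covolume of
$\ell(U_F)$ is at most $(9/2)^{r+1}R_F/(r+1)^r$. Finally
$(r+1)^r\ge2^r\,r!$ by the inequality of arithmetic and geometric means.
\end{proof}

Applying \eqref{eqn:Mink} to $\ell(U_F)$, we note in passing that
\begin{equation}\label{eqn:reglow}
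(9/2)^{r+1}R_F\ge(4/5)^r.
\end{equation}

\section{Matveev's Lower Bound on a Lattice}\label{sec:Matveev}

We quote Matveev's theorem \cite{Matveev} in the form given in
\cite[Theorem 9.4]{BMS}. Logarithms take their principal values.

\begin{lem}[Matveev]\label{lem:Matveev}
Let $L\subset\C$ be a number field of degree $D$. Let
$\theta_1,\dots,\theta_n\in L^*$, let $b_1,\dots,b_n$ be integers of absolute
value at most $B$, and let
$A_j\ge\max\{D\hrm(\theta_j),\lvert\log\theta_j\rvert,0.16\}$. If
$\Lambda=\theta_1^{b_1}\cdots\theta_n^{b_n}-1$ is non-zero, then
\[
\log\lvert\Lambda\rvert>-C(D,n)\,A_1\cdots A_n\,(1+\log(nB)).
\]
\end{lem}

\begin{prop}\label{prop}
Let $L\subset\C$ be a number field of degree $D\ge3$, and let $\cM$ be a
lattice of covolume $\Delta$ in $\R^n$, where $n\le2D$. Let
$\phi:\cM\to L^*$ be a homomorphism such that
\begin{equation}\label{eqn:dominate}
\lVert\bv\rVert\ge\max\{\hrm(\phi(\bv)),\,2/5\}\qquad
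\text{for all non-zero }\bv\in\cM.
\end{equation}
Let $A\ge C(D,n)(D+6)^n\,n!\,\Delta$. If $\bw\in\cM$ and $T>0$ satisfy
\[
\lVert\bw\rVert\le16T,\qquad 0<\lvert\phi(\bw)-1\rvert\le6e^{-T/2},
\]
then $T\le5A\log A$.
\end{prop}
\begin{proof}
Suppose that $T>5A\log A$. Choose $\bv_1,\dots,\bv_n\in\cM$ as in
\eqref{eqn:Mink} and put $\theta_j=\phi(\bv_j)$. As $n!\,\Delta\ge(2/5)^n$, we
have
\begin{equation}\label{eqn:Abig}
A\ge10^6\,n\,(12D)^n\ge10^6\,n\cdot n!.
\end{equation}
A determinant is at most the product of the norms of its columns. Hence the
$\bv_j$ span a sublattice of index
$q=\lvert\det(\bv_1,\dots,\bv_n)\rvert/\Delta\le n!$. Write
$q\bw=\sum b_j\bv_j$ with $b_j\in\Z$. By Cramer's rule,
\[
\lvert b_j\rvert
=\frac{\lvert\det(\bv_1,\dots,\bv_{j-1},\bw,\bv_{j+1},\dots,\bv_n)\rvert}{\Delta}
\le n!\,\frac{\lVert\bw\rVert}{\lVert\bv_j\rVert}\le40\,n!\,T.
\]

Let $\Lambda=\phi(\bw)^q-1=\theta_1^{b_1}\cdots\theta_n^{b_n}-1$ and
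$t=q\lvert\phi(\bw)-1\rvert$. Then $0<t\le6\,n!\,e^{-T/2}<1$. The binomial
theorem gives $\lvert\Lambda-q(\phi(\bw)-1)\rvert\le e^t-1-t<t$, so
\[
0<\lvert\Lambda\rvert<12\,n!\,e^{-T/2}.
\]

By \eqref{eqn:dominate}, the real and imaginary parts of $\log\theta_j$ are
bounded in absolute value by $D\hrm(\theta_j)\le D\lVert\bv_j\rVert$ and
$\pi<8\lVert\bv_j\rVert$ respectively. Since $D^2+64\le(D+6)^2$, we may take
$A_j=(D+6)\lVert\bv_j\rVert$ in Lemma~\ref{lem:Matveev}. Using
\eqref{eqn:Mink} and \eqref{eqn:Abig}, we find
\[
T/2<\log(12\,n!)+A\bigl(1+\log(40\,n\cdot n!\,T)\bigr)\le A\log(AT).
\]
But $T/\log(AT)$ is increasing for $T\ge5A\log A$, and it already exceeds $2A$
at $T=5A\log A$, because $A>(5\log A)^2$. This is a contradiction.
\end{proof}

\section{Upper Bounds for Integral Points}\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=\log\lvert x\rvert$. By \eqref{eqn:reglow} we have $A\ge C(D,n)$, so we
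may assume that $T\ge\max\{6\hrm(\alpha),6\}$.

\smallskip
\emph{A number close to $1$.}
The average of $\sum_{i=1}^3\log^+\lvert\sigma\alpha_i\rvert$ over the
embeddings $\sigma$ of $L$ is $3\hrm(\alpha)\le T/2$. We can therefore embed
$L$ in $\C$ so that
\[
\lvert\alpha_i/x\rvert\le\delta:=e^{-T/2}<1/2\qquad(i=1,2,3).
\]
Let $t_i$ be the square root of $1-\alpha_i/x$ with positive real part. The
$t_i$ are distinct, and $\lvert t_i-1\rvert\le\lvert t_i^2-1\rvert\le\delta$.
Fix $\sqrt{x}\in\C$ and put
\[
s_i=t_i\sqrt{x},\qquad\beta_1=(s_1+s_2)^2,\qquad\beta_2=(s_1+s_3)^2.
\]
The number
\[
\frac{s_1+s_2}{s_1+s_3}-1=\frac{t_2-t_3}{t_1+t_3}
\]
is non-zero and has absolute value at most $2\delta<1$. Hence
\begin{equation}\label{eqn:close}
0<\lvert\beta_1/\beta_2-1\rvert\le6e^{-T/2}.
\end{equation}

Conjugating \eqref{eqn:main} gives $s_i^2=x-\alpha_i=\kappa_i\xi_i^2$ with
$\xi_i\in\Q(\alpha_i)$. So the $s_i$ are algebraic integers, and
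\[
\beta_1=2x-\alpha_1-\alpha_2\pm2\xi_1\xi_2\sqrt{\kappa_1\kappa_2}\in\OO_{K_1},
\qquad\beta_1(s_1-s_2)^2=(\alpha_1-\alpha_2)^2.
\]
In the same way $\beta_2$ lies in $\OO_{K_2}$ and divides
$(\alpha_1-\alpha_3)^2$. Thus $\nu(\beta_1)+\nu(\beta_2)\le H$.

\smallskip
\emph{The lattice.}
To $(\eps_1,\eps_2,k)\in U_{K_1}\times U_{K_2}\times\Z$ we attach
\[
\bv=\bigl(\ell(\beta_1^k\eps_1),\;\ell(\beta_2^k\eps_2),\;kH\bigr)\in\R^n,
\qquad\phi(\bv)=\frac{\beta_1^k\eps_1}{\beta_2^k\eps_2}\in L^*,
\]
where $\ell$ is taken in $K_1$ and $K_2$ respectively. Unless the triple is
$(1,1,0)$ we have $\lVert\bv\rVert\ge2/5$. This follows from $H\ge1$ if
$k\ne0$, and from Lemma~\ref{lem:units} if $k=0$. In particular $\bv$
determines the triple, and $\phi$ is a well-defined homomorphism.

The vectors $\bv$ form a lattice $\cM$, whose covolume $\Delta$ is $H$ times
the product of the covolumes of $\ell(U_{K_1})$ and $\ell(U_{K_2})$. Since
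$n!\le n\,2^{r_1+r_2}\,r_1!\,r_2!$, Lemma~\ref{lem:units} gives
\[
n!\,\Delta\le n\,(9/2)^{n+1}R_1R_2H.
\]
To finish checking \eqref{eqn:dominate} we may replace $\bv$ by $-\bv$, and so
assume $k\ge0$. The $\beta_i^k\eps_i$ are then integral, and
Lemma~\ref{lem:height} gives
\[
\hrm(\phi(\bv))\le\sum_{i=1}^2
\bigl(\lVert\ell(\beta_i^k\eps_i)\rVert+k\,\nu(\beta_i)\bigr)\le\lVert\bv\rVert.
\]

\smallskip
\emph{Conclusion.}
Let $\bw$ correspond to $(1,1,1)$, so that $\phi(\bw)=\beta_1/\beta_2$. We have
\[
\hrm(\beta_i)\le2T+2\hrm(\alpha)+4\log2\le3T,\qquad
H\le1+8\hrm(\alpha)+4\log2\le4T.
\]
Hence $\lVert\bw\rVert\le16T$ by Lemma~\ref{lem:height}. As $n\le 2D$ and
\eqref{eqn:close} holds, Proposition~\ref{prop} yields $T\le5A\log A$.
\end{proof}

\noindent{\bf Remark.} The proof is unchanged if each $K_i$ is replaced by any
subfield of $L$ of degree at least $3$ that contains $\beta_i$.

\section{Comparison of Constants}\label{sec:compare}

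We now state the theorem of \cite{BMSST} and deduce it from
Theorem~\ref{thm:main}. The following constants are needed only to formulate
it. For a subfield $F$ of $L$ of degree $d\ge3$ and unit rank $\rho$, put
\begin{gather*}
\partial_F=\frac14\Bigl(\frac{\log\log d}{\log d}\Bigr)^3,\qquad
\partial_{L/F}=\max\Bigl\{D,\;d\sqrt{1+\pi^2/\partial_F^2},\;
\frac{0.16\,d}{\partial_F}\Bigr\},\\
c_1(F)=\frac{(\rho!)^2}{2^{\rho-1}d^\rho},\qquad
c_4(F)=\frac{\rho\,d^{\rho+1}c_1(F)}{\partial_F},\qquad
c_5(F)=\frac{\rho^{\rho+1}}{2\,\partial_F^{\rho-1}}.
\end{gather*}

\begin{thm}[{\cite[Theorem 3]{BMSST}}]\label{thm:BMSST}
In the setting of Theorem~\ref{thm:main}, let
$K_3=\Q(\alpha_2,\alpha_3,\sqrt{\kappa_2\kappa_3})$. Suppose that $K_1$, $K_2$,
$K_3$ have regulators at most $R$, and that the largest of their unit ranks is
$r$. Put $c_j^*=\max_i c_j(K_i)$ and
\begin{align*}
N&=\max_{1\le i,j\le3}\bigl\lvert\norm_{\Q(\alpha_i,\alpha_j)/\Q}
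\bigl(\kappa_i(\alpha_i-\alpha_j)\bigr)\bigr\rvert^2,\\
H^*&=c_5^*R+\frac{\log N}{\min_i[K_i:\Q]}+\hrm(\kappa),\\
A_1^*&=2H^*\,C(D,2r+1)\,(c_1^*)^2\,\partial_{L/L}\,
\bigl(\max_i\partial_{L/K_i}\bigr)^{2r}R^2,\\
A_2^*&=2H^*+A_1^*+A_1^*\log\bigl((2r+1)\max\{c_4^*,1\}\bigr).
\end{align*}
Then every $x\in\Z\setminus\{0\}$ satisfying \eqref{eqn:main} has
\[
\log\lvert x\rvert\le8A_1^*\log(4A_1^*)+8A_2^*+H^*+20\log2
+13\hrm(\kappa)+19\hrm(\alpha).
\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} it is enough to show that $A\le A_1^*$. Put
$P=D\,C(D,2r+1)H^*R^2$.

We always have $\partial_F\le1/(4e^3)<1/80$, and so
$\partial_{L/F}\ge250\,[F:\Q]$. Apply this to $L$ and to a field $K_i$ of rank
$r$, and use \eqref{eqn:reglow} for the latter. We get
\[
A_1^*\ge2000\,P\cdot125^{2r}(r!)^4,\qquad
c_5^*R\ge\frac{80^{r-1}}{2}\cdot\frac29\Bigl(\frac8{45}\Bigr)^r>\frac1{51}.
\]
Since $[K_1:\Q(\alpha_1,\alpha_2)]\le2$, we have
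$\nu(\alpha_1-\alpha_2)\le\nu(\kappa_1(\alpha_1-\alpha_2))\le\log N/[K_1:\Q]$,
and similarly for $\alpha_1-\alpha_3$. Hence $H\le51H^*$.

The fields $K_1$ and $K_2$ have degree at most $2r+2$ and both contain
$\Q(\alpha_1)$. So $D\le(2r+2)^2/3$, which gives
$\frac92(D+6)\le13(r+1)^2$. Together with $D+6\le3D$ and $n\le2r+1$, this
shows that
\[
A\le3100\,P\,(2r+1)\,13^{2r}(r+1)^{4r}.
\]
Finally, $(r+1)^r/r!=\prod_{k=1}^r(1+1/k)^k\le2e^{r-1}$ and
$2r+1\le3(5/3)^{r-1}$. Therefore
\[
\frac{A}{A_1^*}\le1.55\cdot48\Bigl(\frac{13}{125}\Bigr)^2
\Bigl(\frac{5e^4}{3}\Bigl(\frac{13}{125}\Bigr)^2\Bigr)^{r-1}
\le0.81\cdot0.99^{\,r-1}<1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:example}

We apply the same argument with smaller fields and fewer units. Write $D_F$ for
the absolute value of the discriminant of a number field $F$, and $h_F$ for its
class number.

The polynomial $f=x^5-16x+8$ has discriminant $-2^{12}\cdot62411$, where
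$62411=139\cdot449$. Its roots have absolute value less than $3$, and exactly
three of them are real. Their $2$-adic valuation is $3/5$. Hence $f$ is
irreducible with Galois group $S_5$. Inertia is generated by a $5$-cycle at
$2$, and by a transposition at $139$ and $449$. From the action on pairs of
roots we see that
\[
E=\Q(\alpha_1+\alpha_2,\alpha_1\alpha_2)
\]
has degree $10$, with $4$ real and $3$ complex places, and that
$D_E=2^8\cdot62411^3$.

Suppose that $2y^2=f(x)$ with $T=\log\lvert x\rvert\ge10^{130}$; then $x>0$. We
use the notation of Section~\ref{sec:bounds} with $\kappa=x-\alpha$ and
$\xi=1$. Here $60\le D\le240$, and $H=1+\frac15\log(2^{12}\cdot62411)$ lies
between $4$ and $5$. The number $\beta_1$ lies in
\[
F=E(\sqrt\eta),\qquad\eta=(x-\alpha_1)(x-\alpha_2),
\]
and $\beta_2$ lies in the isomorphic field obtained by replacing $\alpha_2$
with $\alpha_3$.

\subsection{The Case $F=E$}
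A field $E$ of degree $d\ge2$ satisfies $h_ER_E\le D_E^{1/2}(\log D_E)^{d-1}$;
see \cite[Lemma 3.1]{BBGMOS}. Thus $R_E<10^{23}$. By the remark in
Section~\ref{sec:bounds}, Theorem~\ref{thm:main} holds with $D=60$, $n=13$ and
$R_1=R_2=R_E$. This gives $A<10^{117}$, contradicting $T\ge10^{130}$.

\subsection{The Case $[F:E]=2$}
We first bound $D_F$. Let $\wp$ be a prime of $K$ that divides $x-\alpha$ and
lies above an odd prime $p$. Then $p^2\mid2y^2=f(x)$. The discriminant of $f$
belongs to the ideal $(f(x),f'(x)^2)$ and is not divisible by $p^2$, so
$p\nmid f'(x)$. As $f(x)/(x-\alpha)\equiv f'(x)\pmod\wp$, the order
$\ord_\wp(x-\alpha)=\ord_\wp(2y^2)$ is even. Taking the norm from
$\Q(\alpha_1,\alpha_2)$ to $E$, we see that $\eta$ has even order at all odd
primes. So the relative discriminant of $F/E$ divides $8$, and
$D_F/D_E\le2^{38}\cdot62411^3$.

Next we bound $R_F/R_E$. Since $\eta$ is totally positive, all seven
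Archimedean places of $E$ split in $F$. Put
$c=2^{-3}\pi^{-5}(D_F/D_E)^{1/2}$ and
\[
Z(s)=c^s\,\Gamma(s/2)^4\,\Gamma(s)^3\,\zeta_F(s)/\zeta_E(s).
\]
This is the completed $L$-function of the quadratic character of $F/E$. By
Hecke's theorem it is entire, bounded in vertical strips, and invariant under
$s\mapsto1-s$. The class number formula and the maximum principle on
$-1/2\le\operatorname{Re}s\le3/2$ give
\[
16\,\frac{h_FR_F}{h_ER_E}=Z(0)\le
c^{3/2}\,\Gamma(3/4)^4\,\Gamma(3/2)^3\,\zeta(3/2)^{10}<5\times10^{18}.
\]
Class field theory gives $h_E\le2h_F$, so $R_F/R_E<10^{18}$.

Choose a place $\omega$ of $F$ above each Archimedean place $\vv$ of $E$, and
put
\[
\ell'(\theta)=\Bigl(\frac{d_\vv}{20}\log\lvert\theta\rvert_\omega\Bigr)_\vv\in\R^7.
\]
The units of relative norm $\pm1$ map onto a lattice whose covolume is
$20^{-7}$ times the relative regulator of $F/E$. That regulator is at most
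$R_F/R_E$, by \cite[Theorem 1]{CF}; see also \cite[Section 3]{AV}. Let $U'$
consist of those units of relative norm $\pm1$ that lie in $U_F$. As in
Lemma~\ref{lem:units}, $\ell'(U')$ has covolume at most
$\frac12\cdot3^{20}\cdot20^{-7}\cdot10^{18}<1.4\times10^{18}$.

Let $\theta\in\OO_F$ be non-zero, with relative norm $\theta_0$. If $\omega'$
is the other place above $\vv$, then
\[
\log^+\lvert\theta\rvert_\omega+\log^+\lvert\theta\rvert_{\omega'}
\le\bigl\lvert\log\lvert\theta\rvert_\omega\bigr\rvert
+\log^+\lvert\theta_0\rvert_\vv.
\]
In place of Lemma~\ref{lem:height} we therefore have
\[
\hrm(\theta)-\tfrac12\hrm(\theta_0)\le\lVert\ell'(\theta)\rVert\le2\hrm(\theta).
\]
If $\theta=\beta_1^k\eps$ with $k\ge0$ and $\eps\in U'$, then
$\theta_0=\pm(\alpha_1-\alpha_2)^{2k}$, and so
$\frac12\hrm(\theta_0)\le k\log6\le kH/2$. The same holds for $\beta_2$ in its
field.

Now build $\cM$, $\phi$ and $\bw$ as in Section~\ref{sec:bounds}, using $\ell'$
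and $U'$ in both fields. The inequalities just proved show that
\eqref{eqn:dominate} and $\lVert\bw\rVert\le16T$ still hold. This time $n=15$
and $\Delta<10^{37}$, and
\[
C(240,15)\cdot246^{15}\cdot15!\cdot10^{37}<10^{126}.
\]
Proposition~\ref{prop} with $A=10^{126}$ gives $T<2\times10^{129}$. This
contradiction proves Theorem~\ref{thm:ex}.\qed

\medskip
\noindent{\bf Remark.} Let $J$ be the Jacobian of this curve and
$W\subset J(\Q)$ the image of its $17$ known rational points. The following
computations are reported in \cite[Section 13]{BMSST}. The ordinary
Mordell--Weil sieve places every rational point in $W+BJ(\Q)$, for an integer
$B>4.4\times10^{66}$. The square root of the canonical height $\hat h$ is at
least $0.377$ on $J(\Q)\setminus\{0\}$ and at most $2.62$ on $W$. The naive
height of a large integral point is $\log2+2\log x$, and is at least
$\hat h-3$.

An unknown integral point would thus have
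$\hat h\ge(0.377B-2.62)^2$, and hence $\log x>10^{132}$. Theorem~\ref{thm:ex}
excludes this. So the list of twelve integral solutions of $Y^2-Y=X^5-X$ in
\cite[Theorem 1]{BMSST} follows from these computations without the refined
sieve of \cite[Section 11]{BMSST}.

\begin{thebibliography}{99}

\bibitem{AV} S.\ Akhtari and J.\ D.\ Vaaler,
\emph{Heights, regulators and Schinzel's determinant inequality},
Acta Arith.\ {\bf 172} (2016), 285--298.

\bibitem{Baker} A.\ Baker,
\emph{Bounds for the solutions of the hyperelliptic equation},
Proc.\ Cambridge Philos.\ Soc.\ {\bf 65} (1969), 439--444.

\bibitem{BBGMOS} A.\ B\'erczes, Y.\ Bugeaud, K.\ Gy\H{o}ry, J.\ Mello,
A.\ Ostafe and M.\ Sha,
\emph{Explicit bounds for the solutions of superelliptic equations over number
fields}, arXiv:2310.09704.

\bibitem{BEG} A.\ B\'erczes, J.-H.\ Evertse and K.\ Gy\H{o}ry,
\emph{Effective results for hyper- and superelliptic equations over number
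fields}, Publ.\ Math.\ Debrecen {\bf 82} (2013), 727--756.

\bibitem{BH} Yu.\ Bilu and G.\ Hanrot,
\emph{Solving superelliptic Diophantine equations by Baker's method},
Compositio Math.\ {\bf 112} (1998), 273--312.

\bibitem{Bugeaud} Y.\ Bugeaud,
\emph{Bounds for the solutions of superelliptic equations},
Compositio Math.\ {\bf 107} (1997), 187--219.

\bibitem{BG} Y.\ Bugeaud and K.\ Gy\H{o}ry,
\emph{Bounds for the solutions of unit equations},
Acta Arith.\ {\bf 74} (1996), 67--80.

\bibitem{BMS} Y.\ Bugeaud, M.\ Mignotte and S.\ Siksek,
\emph{Classical and modular approaches to exponential Diophantine equations I.
Fibonacci and Lucas perfect powers}, Ann.\ of Math.\ {\bf 163} (2006),
969--1018.

\bibitem{BMSST} Y.\ Bugeaud, M.\ Mignotte, S.\ Siksek, M.\ Stoll and
Sz.\ Tengely, \emph{Integral points on hyperelliptic curves},
Algebra Number Theory {\bf 2} (2008), 859--885. Numbering follows
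arXiv:0801.4459.

\bibitem{Cassels} J.\ W.\ S.\ Cassels,
\emph{An Introduction to the Geometry of Numbers}, Springer, 1971.

\bibitem{CF} A.\ Costa and E.\ Friedman,
\emph{Ratios of regulators in totally real extensions of number fields},
J.\ Number Theory {\bf 37} (1991), 288--297.

\bibitem{GR} H.\ R.\ Gallegos-Ruiz,
\emph{$S$-integral points on hyperelliptic curves},
Int.\ J.\ Number Theory {\bf 7} (2011), 803--824.

\bibitem{Matveev} E.\ M.\ Matveev,
\emph{An explicit lower bound for a homogeneous rational linear form in the
logarithms of algebraic numbers. II}, Izv.\ Math.\ {\bf 64} (2000), 1217--1269.

\bibitem{Pasten} H.\ Pasten,
\emph{Power-saving bounds for Thue--Mahler and Mordell equations},
arXiv:2608.23559.

\bibitem{Siegel} C.\ L.\ Siegel (under the pseudonym X),
\emph{The integer solutions of the equation $y^2=ax^n+bx^{n-1}+\cdots+k$},
J.\ London Math.\ Soc.\ {\bf 1} (1926), 66--68.

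\bibitem{Voutier} P.\ M.\ Voutier,
\emph{An upper bound for the size of integral solutions to $Y^m=f(X)$},
J.\ Number Theory {\bf 53} (1995), 247--271.

\bibitem{Voutier2} P.\ M.\ Voutier,
\emph{An effective lower bound for the height of algebraic numbers},
Acta Arith.\ {\bf 74} (1996), 81--95.

\end{thebibliography}

\end{document}
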